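# The Cost of a Virtual Slit: Exact Limits on Popper's Experiment for an Arbitrary Idler Detector

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We analyze the ghost imaging version of Popper's experiment for every possible detector behind the idler slit. Previous analyses, which treat integrating and point detectors, find that the spread of the signal photon in coincidence is limited by the divergence of the source. We show that this limit holds for detectors with a non-negative kernel but not in general. For the parameters of Kim and Shih, a binary phase plate in the slit narrows the ghost image to 20% below the source-limited width and raises the spread to 33% above the source divergence. We then optimize over all detectors. At low detection efficiency, the largest spread, the tightest confinement and the best imitation of a physical slit are those allowed by a single clear pupil. We obtain the width of this pupil in terms of complete elliptic integrals, and prove matching upper and lower bounds that are uniform in the slit width. It follows that the behavior Popper attributed to quantum theory can be produced with an arbitrarily narrow slit, at an exponential cost in count rate whose leading term we determine.

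## INTRODUCTION

In the experiment proposed by Popper [1], one member of an entangled pair passes through a slit. Its partner is thereby localized without meeting any obstacle. Popper took quantum mechanics to predict that the partner would scatter as if it had passed through the slit itself, into directions outside the original beam if the slit were narrow enough. He expected that no such scatter would be seen.

Kim and Shih [2] performed the experiment with photons from spontaneous parametric down conversion (SPDC), and Short [3] traced their result to the finite pump diameter. Reintjes and Bashkansky [4] analyzed the arrangement with diffraction integrals. They found that the signal spread is independent of the slit width for an integrating idler detector. For a point detector and a large numerical aperture, they found that it varies inversely with the slit width. Bramon and Escribano [5] had drawn a similar distinction between the two detectors for a double-Gaussian state.

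With either detector, the source sets a ceiling on the spread. Qureshi [6] and Richardson and Dowling [7] concluded that the coincidence pattern can never be wider than the unconditioned beam. Bolduc et al. [8] measured no extra spread with an integrating detector, and Moreau et al. [9] observed that ghost diffraction stops broadening as the object is made smaller.

There are reasons to suspect that the ceiling depends on the detector. Conditioning increases the scatter in a discrete spin analogue of the experiment [10], and measurements on one particle can steer its partner into a large family of states [11]. In classical optics, phase masks beat the diffraction limit at a price in intensity [12,13]. To our knowledge, however, the best performance of a detector that sees only the light transmitted by the slit has not been determined.

Here we solve that problem in the model of [4]. We first identify a class of detectors that obey the ceiling, and give a small modification of the point detector that breaks it. We then find the optimal relation between detection efficiency, slit width, confinement and spread. Finally we calculate the cost of reproducing Popper's prediction literally.

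The derivation adapts two established tools, extremal potentials with an external field [14] and Hörmander's estimate [15]. The closest mathematical work that we know is Widom's study of the eigenvalues of convolution kernels on an interval [16], whose results we do not use.

## GHOST IMAGING WITH AN ARBITRARY IDLER DETECTOR

We adopt the assumptions of [4]: paraxial propagation, degenerate and phase-matched SPDC, and a Gaussian pump of field radius $a_P$ as the limiting aperture. The slit has width $w$ and is imaged with magnification $M$ onto a ghost plane at distance $d_2$ from the crystal. Define

$$\sigma=\frac{\pi a_P}{\lambda d_2},\qquad c=\frac{\sigma Mw}{2}. \tag{1}$$

Let $x$ be the signal position in the ghost plane, and $y$ the geometrical image of the idler position, both in units of $1/\sigma$. Carrying out the integral in equation (14b) of [4] gives the normalized amplitude of the pairs transmitted by the slit,

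$$\Psi(y,x)=(2c)^{-1/2}(2/\pi)^{1/4}e^{-(x-y)^2},\qquad |y|\le c. \tag{2}$$

We have removed the wavefront curvature of the signal, as a field lens of focal length $d_2$ in the ghost plane would do. Any phase that depends on $y$ alone is absorbed into the detector.

In terms of the transverse signal wave number $q$, in units of $\sigma$, the amplitude is $\sqrt{G(q)}\,e_q(y)$, where

$$G(q)=\frac{e^{-q^2/2}}{\sqrt{2\pi}},\qquad e_q(y)=\frac{e^{-iqy}}{\sqrt{2c}}. \tag{3}$$

Thus $G$ is the far-field distribution of the signal singles. In these units the rms source divergence is $\Delta q=1$, and the rms width of the point spread function is $\Delta x=1/2$.

Any arrangement of optics and counters behind the slit is described by an operator $0\le\Pi\le1$ on $L^2(-c,c)$. The correlated counting rate is

$$CCR(q)=G(q)F(q),\qquad F(q)=\langle e_q|\Pi|e_q\rangle,\qquad \eta=\int GF\,dq. \tag{4}$$

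The efficiency $\eta$ is the fraction of transmitted idlers that are counted. From now on $\Delta x$ and $\Delta q$ denote standard deviations in the normalized signal state $\rho$ selected by a count.

A single-mode detector, $\Pi=|u\rangle\langle u|$, selects the signal amplitude $\sqrt G\,V$ with $V(q)=\langle u|e_q\rangle$. By the Paley–Wiener theorem, every nonzero entire function $V$ of exponential type at most $c$ that is square integrable on the real axis arises in this way, up to a constant factor. By Plancherel's theorem, the efficiency of that detector is

$$\eta=\frac{\pi}{c}\,\frac{\int G|V|^2dq}{\int|V|^2dq}. \tag{5}$$

A small counter on the axis of the collecting lens realizes a multiple of the projector onto the uniform mode. The multiple affects the count rate but not $\rho$. We quote efficiencies for the full projector.

## RESULTS

Suppose first that the kernel $\Pi(y,y')$ is real and non-negative. This class includes the integrating detector, the axial point detector and a Gaussian mode filter. Then

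$$m(y,y')=\frac{\Pi(y,y')\,e^{-(y-y')^2/2}}{2c\eta}$$

is a probability distribution. Gaussian integration of equations (2) and (4) gives

$$\Delta q^2=1-\langle(y-y')^2\rangle_m\le1,\qquad \Delta x^2=\frac14+\mathrm{Var}_m\!\left(\frac{y+y'}2\right)\ge\frac14. \tag{6}$$

This is the ceiling found in earlier work. In particular, the inverse law obtained in [4] for the point detector must saturate once $c$ falls below about 1.

Now take the parameters of [2] as used in [4]: $\lambda=702$ nm, $a_P=1.5$ mm, $d_2=745$ mm, $M=1$ and $w=160$ μm. The unit of length is 111 μm, the unit of angle is 1.01 mrad, and $c=0.72$. We keep the point detector and shift the phase by $\pi$ over the central 60% of the slit, in the manner of a Toraldo filter [12]. Then

$$V(q)=\frac{2\sin(0.6cq)-\sin(cq)}{cq}=0.2+0.049075q^2-0.0018912q^4+2.609\times10^{-5}q^6-\cdots \tag{7}$$

Summing the series with $\int Gq^{2n}dq=(2n-1)!!$ gives

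$$\eta=\int GV^2dq=0.0625,\qquad \int Gq^2V^2dq=0.1100,\qquad \int GV'^2dq=0.00626.$$

For real even $V$, an integration by parts gives $\Delta x^2=\eta^{-1}\int GV'^2dq+\frac12-\frac14\Delta q^2$. Table 1 compares the result with the two detectors of [4].

| Idler detector | $\eta$ | $\Delta x$ | $\Delta q$ |
|---|---|---|---|
| Integrating | 1 | 0.65 | 1 |
| Point | 0.86 | 0.59 | 0.85 |
| Limits of equation (6) | | ≥ 0.50 | ≤ 1 |
| Point, with phase plate | 0.062 | 0.40 | 1.33 |

Table 1. Signal widths for $c=0.72$, evaluated from the formulas above.

The phase plate breaks both limits at once. The width $\Delta x$ includes all side lobes of the ghost image.

We now ask how far this can be taken. Given $a>0$, define $k\in(0,1)$ and the cost $J$ by

$$\frac{K-E}{k}=\frac{\pi c}{a},\qquad J(a,c)=\frac{a^2}{\pi}\left[KK'-\frac{(K-E)E'}{k^2}\right]. \tag{8}$$

Here $K,E$ are the complete elliptic integrals of modulus $k$, and $K',E'$ are those of modulus $\sqrt{1-k^2}$. The ratio $(K-E)/k$ increases from 0 to $\infty$, so $k$ is unique. The standard expansions of these integrals give

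$$J\sim\frac{a^2}2\quad(c\gg a),\qquad J\sim\frac{a^2}{2}\ln\frac ac\quad(c\ll a). \tag{9}$$

We show below that $J/a^2$ increases with $a/c$. Each efficiency $\eta<1$ therefore corresponds to exactly one $a$ through $\eta=e^{-J(a,c)}$.

To compare the virtual slit with a physical one, consider a plane wave that has passed through a real slit of half-width $\ell$. Its amplitude is $\varphi_\ell(q)=\sqrt{\ell/\pi}\,\mathrm{sinc}(\ell q)$, where $\mathrm{sinc}\,t=\sin t/t$. Define

$$\Phi_\ell=\langle\varphi_\ell|\rho|\varphi_\ell\rangle,\qquad P(A)=\frac2\pi\int_0^A\mathrm{sinc}^2t\,dt.$$

**Main result.** *Let $\delta=20a^{-1/3}\ln a$, and consider all detectors with $\eta\ge e^{-J(a,c)}$. As $a\to\infty$, uniformly for $0<c\le a^2$ and $0<\ell\le1$,*

$$\sup\Delta q=a+O(\delta), \tag{10a}$$

$$\inf\Delta x=\frac{\pi}{2a+O(\delta)}, \tag{10b}$$

$$\sup\Phi_\ell=P(a\ell)+O(\delta^{1/2}). \tag{10c}$$

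*Each value is reached, within the stated error, by a single-mode detector. Moreover, for all $a\ge1$, $c>0$ and $t>0$, every detector with $\eta\ge e^{-J(a,c)}$ satisfies*

$$\mathrm{Prob}\left(|q|>a+\frac1a+t\right)\le4\sqrt{\frac at}\,\exp\left(-\frac23\sqrt{2at^3}\right). \tag{11}$$

The leading terms in equations (10) are the optimal values for an arbitrary field in a clear pupil $|q|\le a$. The best detector therefore acts as if it replaced the Gaussian pump by such a pupil. The error in the pupil width tends to zero, although the width itself grows without bound.

The next three sections prove these statements. Throughout, $C$ denotes an absolute constant that may change from line to line, and $\|\cdot\|$ is the $L^2$ norm on the real axis.

## THE COST FUNCTION

Put $b=a/k$ and $z=q+i\xi$. In the closed upper half plane let

$$r(z)=\sqrt{z^2-a^2},\qquad s(z)=\sqrt{b^2-z^2},$$

with $r\sim z$ and $s\sim-iz$ at infinity, so that $\mathrm{Re}\,s\ge0$. On $0<t<a$ define the measure

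$$d\mu(t)=\frac{t^2\,dt}{\pi s(t)\sqrt{a^2-t^2}}.$$

Its total mass is $b(K-E)/\pi=c$. Define

$$f(z)=r(z)s(z)\int\frac{d\mu(t)}{z^2-t^2}=\frac{z-r(z)}2-r(z)\int\frac{d\mu(t)}{s(z)+s(t)}. \tag{12}$$

The two forms agree because of the elementary integral $r(z)\int s(t)\,d\mu(t)/(z^2-t^2)=(z-r)/2$.

The first form shows that $f$ is analytic in $z^{-2}$ for large $z$, with $f=-ic+O(z^{-2})$. The second shows that $f$ is continuous up to the real axis. Since $|z-r|\le a$ and

$$|s(z)+s(t)|^2\ge|b^2-z^2|+b^2-a^2\ge|r|^2,$$

we also have $|f|\le a/2+c$.

The function obeys $f(-\bar z)=-\overline{f(z)}$, and equation (12) gives the boundary values

$$\begin{aligned}
&0\le q\le a:&&\mathrm{Re}f=q/2,\quad \mathrm{Im}f\le-\tfrac12\sqrt{a^2-q^2},\\
&a\le q\le b:&&\mathrm{Im}f=0,\quad 0\le f\le(q-r)/2,\\
&q\ge b:&&\mathrm{Re}f=0,\quad \mathrm{Im}f\le0.
\end{aligned} \tag{13}$$

We first show that

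$$J=\frac{a^2}2+2\int_a^bf\,dq. \tag{14}$$

By equation (13), the function $(f-zf')rs$ is real on the real axis. By the second form in equation (12), it is continuous at $\pm a$ and $\pm b$. Schwarz reflection makes it entire. At infinity it equals $-cz^2+O(1)$, and at the origin it equals $a^2b^2\int t^{-2}d\mu=a^2bK/\pi$. Liouville's theorem then gives

$$f-zf'=\frac{a^2bK/\pi-cz^2}{rs}.$$

Integrate this from $a$ to $b$. Because $f(a)=a/2$ and $f(b)=0$, the left side gives $a^2/2+2\int_a^b f\,dq$. On the right we use $\int_a^b dq/(rs)=K'/b$ and $\int_a^bq^2dq/(rs)=bE'$, which gives $J$ as defined in equation (8). This proves equation (14).

For fixed $a$ and $t<a<q<b$, the ratio $s(q)/s(t)$ increases with $b$. Hence so do $f(q)$ and the integral in equation (14). It follows that $J/a^2$, which depends only on $a/c$, is increasing and is at least $1/2$. With equation (9) this gives

$$J\ge C^{-1}a^2\left[1+\ln(1/c_*)\right],\qquad c_*=\min(c,1),\quad a\ge1. \tag{15}$$

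Now define the potential $v(z)=\mathrm{Re}\int_b^zf\,dz$ in the upper half plane, and extend it by $v(\bar z)=v(z)$. It is even in $q$. Equations (13) and (14) give three properties.

1. On the real axis $v\le0$, with $v=q^2/4-J/2$ for $|q|\le a$ and $v=0$ for $|q|\ge b$.
2. The normal derivative $\partial_\xi v=-\mathrm{Im}f$ is non-negative on the upper side of the axis and vanishes for $a<|q|<b$. So $v$ is subharmonic in the plane, and harmonic outside $\Sigma=[-a,a]\cup\{q:|q|\ge b\}$.
3. The function $v-c|\xi|$ is bounded. By the maximum principle in each half plane, $v\le c|\xi|$.

We also need three bounds on $W(z)=v(z)-\mathrm{Re}\,z^2/4+J/2$, which vanishes on $[-a,a]$:

$$W(q+i\xi)\ge\tfrac12|\xi|\sqrt{a^2-q^2}\qquad(|q|\le a), \tag{16a}$$

$$2W(\pm(a+t))\le-\tfrac23\sqrt{2at^3}\qquad(t\ge0), \tag{16b}$$

$$W(q+i\xi)\le W(q)+(a/2+c)|\xi|+\xi^2/4. \tag{16c}$$

For (16a), the bounded harmonic function $\mathrm{Im}[f-(z-r)/2]$ is non-positive on the real axis, and hence in the upper half plane. Thus $\partial_\xi W\ge\frac12\mathrm{Im}\,r\ge\frac12\sqrt{a^2-q^2}$. For (16b), equation (13) gives $2\,dW/dq\le-r\le-\sqrt{2a(q-a)}$ when $q>a$. Equation (16c) follows from $|f|\le a/2+c$.

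## A LIMIT ON ALL DETECTORS

Suppose that $\eta\ge e^{-J}$ and $a\ge1$. The response $F$ extends to the entire function $F(z)=\langle e_{\bar z}|\Pi|e_z\rangle$. It satisfies $|F(z)|\le e^{2c|\xi|}$, and $0\le F\le1$ on the real axis. The same is true of its local average

$$\bar F(z)=\frac a2\int_{-1/a}^{1/a}F(z+\tau)\,d\tau.$$

For $|q|\le a$ and $|\tau|\le1/a$ we have $G(q+\tau)\ge e^{-3/2}G(q)$. Therefore $\bar F(q)\le\frac12e^{3/2}a\eta/G(q)$ on $[-a,a]$. By property 1, this reads

$$|\bar F|\le Be^{2v},\qquad B=\tfrac12\sqrt{2\pi}\,e^{3/2}a\,\eta e^{J}. \tag{17}$$

Since $B\ge1$, equation (17) also holds for $|q|\ge b$, and so on all of $\Sigma$. Outside $\Sigma$ the function $\ln|\bar F|-2v$ is subharmonic and bounded above, by properties 2 and 3. The Phragmén–Lindelöf principle extends equation (17) to the whole plane. On the real axis it becomes

$$G\bar F/\eta\le\tfrac12e^{3/2}a\,e^{2W}. \tag{18}$$

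The Gaussian $G$ is convex for $|q|\ge1$, so there it is at most its own local average. Hence

$$\int_{|q|>a+1/a+t}GF\,dq\le\int_{|q|>a+t}G\bar F\,dq.$$

We insert equations (18) and (16b), and use

$$\int_t^\infty e^{-\frac23\sqrt{2a\tau^3}}d\tau\le\frac{e^{-\frac23\sqrt{2at^3}}}{\sqrt{2at}}.$$

Since $e^{3/2}/\sqrt2<4$, this proves equation (11).

By equation (11), the probability $p$ that $|q|>a+\delta$ decreases faster than any power of $a$. So does the contribution of that region to $\langle q^2\rangle$. This gives $\Delta q\le a+O(\delta)$.

Splitting $\varphi_\ell$ at $|q|=a+\delta$ and applying the triangle inequality to $\|\rho^{1/2}\varphi_\ell\|$ gives

$$\sqrt{\Phi_\ell}\le\sqrt{P((a+\delta)\ell)}+\sqrt p.$$

Since $P'\le2/\pi$, we have $\Phi_\ell\le P(a\ell)+O(\delta)$.

For the confinement, translate the state so that $\langle x\rangle=0$, and write $\rho=\sum_n|\psi_n\rangle\langle\psi_n|$ in the $q$ representation. Then $\Delta x^2=\sum_n\|\psi_n'\|^2$. Let $\zeta(q)$ equal 1 for $|q|\le a+\delta$ and fall linearly to zero at $|q|=a+2\delta$. Wirtinger's inequality on $|q|\le a+2\delta$ gives

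$$\frac{\pi\sqrt{1-p}}{2(a+2\delta)}\le\Big(\sum_n\|(\zeta\psi_n)'\|^2\Big)^{1/2}\le\Delta x+\frac{\sqrt p}{\delta}.$$

Thus no detector does better than equations (10).

## DETECTORS THAT REACH THE LIMIT

Let $a$ be large and $0<c\le a^2$. Set

$$\Lambda=20\ln a,\qquad \nu=\Lambda^{1/2}a^{-1/3},\qquad L=a-4\delta,$$

so that $\delta^2/\nu^2=\nu\sqrt{a\delta}=\Lambda$. Take any target $\varphi$ with $\|\varphi\|\le1$ that vanishes outside $[-L,L]$, and smooth it:

$$\chi(z)=\frac1{\sqrt\pi\,\nu}\int\varphi(t)\,e^{-(z-t)^2/\nu^2}dt.$$

We will construct a single-mode detector whose signal amplitude is proportional to a function $\psi$ with

$$\|\psi-\chi\|+\|\psi'-\chi'\|\le Ca^{-3},\qquad \eta\ge a\|\psi\|^2e^{-J(a,c)}. \tag{19}$$

**Construction.** In this section $v$ and $W$ refer to the slightly smaller parameters $a_1=a-\delta$ and $c_1=ca_1/a$. Their cost is $J_1=(a_1/a)^2J(a,c)$. Put $T(z)=e^{z^2/4-J_1/2}$, so that $|T|e^{-v}=e^{-W}$.

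By Young's inequality, the $L^2$ norm of $\chi$ on the line $\mathrm{Im}\,z=\xi$ is at most $e^{\xi^2/\nu^2}$. On the part of that line with $|q|\ge a-3\delta$, it is at most $e^{\xi^2/\nu^2-\Lambda}$.

Choose a smooth cutoff $0\le\theta\le1$ with $|\nabla\theta|\le C/\nu$. Let it equal 1 for $|q|\le a-3\delta$, $|\xi|\le\nu$, and vanish outside $|q|\le a-2\delta$, $|\xi|\le2\nu$. On its support, equation (16a) gives $2W\ge|\xi|\sqrt{a\delta}$.

Wherever $\nabla\theta\ne0$, either $|q|\ge a-3\delta$ and $\chi$ is small, or $|\xi|\ge\nu$ and $2W\ge\Lambda$. Writing $\bar\partial=\partial/\partial\bar z$, we obtain

$$\iint|T\chi\,\bar\partial\theta|^2e^{-2v}\,dq\,d\xi\le C\nu^{-1}e^{-\Lambda}\le Ca^{-19}. \tag{20}$$

Hörmander's theorem [15, Theorem 4.4.2] states that if $v$ is subharmonic in the plane and $\iint|g|^2e^{-2v}<\infty$, then $\bar\partial\omega=g$ has a solution with

$$\iint\frac{|\omega|^2e^{-2v}}{(1+|z|^2)^2}\le\iint|g|^2e^{-2v}. \tag{21}$$

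We apply it to $g=T\chi\,\bar\partial\theta$. The function $U=\theta\chi T-\omega$ then satisfies $\bar\partial U=0$, so it is entire.

**Accuracy.** The error $h=U/T-\chi=(\theta-1)\chi-\omega/T$ is also entire. In the strip $|\xi|\le a^{-2}$, equations (16b) and (16c) give $(1+|z|^2)^2e^{2W}\le Ca^4$. Equations (20) and (21), with the bound on the tails of $\chi$, show that the integral of $|h|^2$ over this strip is at most $Ca^{-15}$. Applying Cauchy's estimates on discs of radius $a^{-2}$ and integrating along the real axis gives

$$\|h\|^2+\|h'\|^2\le Ca^{6}\cdot a^{-15}=Ca^{-9}. \tag{22}$$

**The detector mode.** Since $W\ge0$ on the support of $\theta$, we have $\iint|U|^2e^{-2v}(1+|z|^2)^{-2}\le C$. We use $v\le c_1|\xi|$ and the mean value inequality on discs of radius $a^{-2}$ to find

$$|U(z)|\le Ca^2(1+|z|^2)e^{c_1|\xi|}.$$

Set $\varepsilon=c_*a^{-3}$, $S(z)=\mathrm{sinc}^3(\varepsilon z)$ and $V=SU$. The exponential type of $V$ is at most $c_1+3\varepsilon\le c$, and $\|V\|^2\le Ca^4\varepsilon^{-5}$. Hence $V$ corresponds to a mode within the slit. The signal amplitude that it selects is

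$$\sqrt G\,V=(2\pi)^{-1/4}e^{-J_1/2}\psi,\qquad \psi=S(\chi+h).$$

On the real axis $|S|\le1$, $|S'|\le C\varepsilon$ and $|1-S|\le C\varepsilon^2q^2$. Young's inequality gives $\|q^2\chi\|+\|q^2\chi'\|\le Ca^3$. Together with equation (22), these bounds prove the first part of equation (19).

**Efficiency.** Equation (5) gives

$$\eta\ge C^{-1}a^{-21}c_*^5\,\|\psi\|^2e^{-J_1}.$$

By equation (15),

$$J-J_1\ge J\delta/a\ge C^{-1}a^{2/3}\left[1+\ln(1/c_*)\right].$$

For large $a$ this exceeds $\ln(Ca^{22}c_*^{-5})$, uniformly in $c$. That proves the second part of equation (19). In particular, $\eta\ge e^{-J}$ whenever $\|\psi\|^2\ge1/a$.

It remains to choose the three targets.

*Largest spread.* Take $\varphi$ normalized and constant on $L-\delta\le|q|\le L$. Then $\|\chi\|\to1$, because $\nu/\delta\to0$. The function $\chi$ is even, and its norm on $|q|<L-2\delta$ is at most $e^{-\Lambda}$. By equation (19), the regions $q\ge L-2\delta$ and $q\le-(L-2\delta)$ have probabilities $p_\pm=\frac12+O(a^{-3})$. The variance is at least $4p_+p_-(L-2\delta)^2$, so $\Delta q\ge a-O(\delta)$.

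*Tightest confinement.* Take $\varphi=L^{-1/2}\cos(\pi q/2L)$ on $[-L,L]$. Then $\|\chi'\|\le\|\varphi'\|=\pi/2L$ and $\|\chi-\varphi\|\le\nu\|\varphi'\|$. Therefore

$$\Delta x\le\frac{\|\psi'\|}{\|\psi\|}\le\frac{\pi}{2a}\left[1+O(\delta/a)\right].$$

*Best imitation of a slit.* Take $\varphi$ to be $\varphi_\ell$ restricted to $[-L,L]$, and put $n=\|\varphi\|^2=P(a\ell)+O(\delta)$. Both $\sup|\varphi_\ell|$ and $\|\varphi_\ell'\|$ are bounded for $\ell\le1$. A shift by $t$ therefore changes $\varphi$ by at most $C(|t|+|t|^{1/2})$ in norm. Hence $\|\psi-\varphi\|\le\epsilon_0$, with $\epsilon_0=C\delta^{1/2}$.

If $n\le4\epsilon_0$, the lower bound in equation (10c) is trivial. Otherwise $\|\psi\|^2\ge1/a$, and

$$\Phi_\ell\ge\frac{(n-\epsilon_0)^2}{(\sqrt n+\epsilon_0)^2}\ge n-4\epsilon_0.$$

This completes the proof of equations (10).

## RELATION TO THE POPPER CONJECTURE

Consider first a slit of fixed width and a large factor $R$. Equations (9) and (10) give the best efficiency for a spread $R$ times the source divergence, and for a ghost image $R$ times narrower than the point spread function:

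$$\ln\frac1\eta\sim\frac12R^2\ln R\quad(\Delta q\ge R),\qquad \ln\frac1\eta\sim\frac{\pi^2}2R^2\ln R\quad\left(\Delta x\le\frac1{2R}\right). \tag{23}$$

Confinement thus costs $\pi^2$ times as much as spread alone, in the exponent. For the cosine target, equations (11) and (19) give $\Delta q\sim a\sqrt{1/3-2/\pi^2}$, so that

$$\Delta x\,\Delta q\to\sqrt{\pi^2/12-1/2}\approx0.57.$$

Along this family of detectors the spread grows in inverse proportion to the virtual confinement, with no ceiling.

Popper's prediction in its literal form is that the signal behaves as if it had passed through a copy of the idler slit. This means that $\Phi_c$ is close to 1.

For a wide slit, $c\to\infty$, the point detector of [4] selects the amplitude $\sqrt G\,\mathrm{sinc}(cq)$. It gives $\Phi_c\to1$ with $\eta\sim\sqrt{\pi/2}/c$. For any detector, $\Pi\le1$ and Plancherel's theorem give $\eta\Phi_c\le\pi G(0)/c=\sqrt{\pi/2}/c$. The point detector is therefore asymptotically optimal in this regime.

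For a narrow slit, $c\to0$, the point detector selects a state that tends to a fixed Gaussian, and $\Phi_c\to0$. Other detectors still succeed. Fix a required fidelity $\Phi\in(0,1)$ and define $A$ by $P(A)=\Phi$. Apply equation (10c) with $\ell=c$ and $a=(A\pm\epsilon)/c$, for a small fixed $\epsilon>0$. For small $c$, the required fidelity is attainable with the upper sign and unattainable with the lower sign. Using equation (9) and letting $\epsilon\to0$, we find that the best efficiency satisfies

$$\ln\frac1\eta\sim\frac{A^2}{c^2}\ln\frac1c\qquad(c\to0). \tag{24}$$

For example, $A=\pi$ corresponds to the central diffraction lobe and to $\Phi\approx0.90$.

These results also apply to the double-Gaussian states used in [5,6,8]. After completing the square and rescaling the coordinates, an entangled state of that form is equation (2) multiplied by a Gaussian $g(y)$. The singles distribution is still $G$. Let $\kappa=\max|g|/\min|g|$ over the slit.

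The maps

$$\Pi\mapsto\frac{g^*\Pi g}{\max|g|^2},\qquad \Pi\mapsto\min|g|^2\,(g^*)^{-1}\Pi g^{-1}$$

convert detectors between the two models. They preserve the signal state and reduce the efficiency by at most a factor $\kappa^2$. Since $J/a^2$ is increasing and at least $1/2$, this shifts $a$ by $O(a^{-1}\ln\kappa)$. Equations (10), (23) and (24) are therefore unchanged for slits of bounded width.

## SUMMARY AND DISCUSSION

We have extended the analysis of Popper's experiment from two particular idler detectors to all of them. The source divergence bounds the coincidence spread when the detector kernel is non-negative. In general it is replaced by the pupil half-width $a$, which is fixed by the slit width and the efficiency through $J(a,c)=\ln(1/\eta)$. This one quantity governs the spread, the confinement and the fidelity of the virtual slit.

No signalling is involved. Because $F\le1$, the coincidence rate $GF$ lies below the singles rate $G$ at every angle. That condition restricts the number of counts, but it allows the normalized coincidence pattern to be wider than the beam. By itself it gives only the cost $a^2/2$, which is the limit of $J$ for a very wide slit. The additional cost in equation (8) arises because the detector sees the idler only through the slit.

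The calculation has a definite range of validity. The widely scattered photons come from the wings of the pump, at distances up to about $a\,a_P/2$ from the axis, and the pump must remain Gaussian that far out. The idler optics must pass the fine structure of the detected mode, and background counts must be negligible. Equations (10) are asymptotic, and we have not optimized their error terms. Equation (11) and Table 1 involve no asymptotic approximation.

The last row of Table 1 offers a direct test. In the geometry of [2], with a field lens and a point idler detector, inserting the phase plate should reduce the rms width of the ghost image from 65 μm to 44 μm. It should increase the rms spread from 0.86 mrad to about 1.3 mrad, against 1.01 mrad for the singles, while retaining about 7% of the coincidence rate.
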